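\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\textup{ex}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\ge}{\geqslant}

\title{A logarithmic Tur\'an threshold in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a family $\mathcal H$ of graphs, let $\ex(Q_n,\mathcal H)$ be the largest number of edges in a subgraph of the $n$-dimensional hypercube containing no member of $\mathcal H$. The graphs known to have Tur\'an density zero in the hypercube all satisfy a power-saving bound. We describe graphs $W_1,W_2,\ldots$, none of which satisfies such a bound, and prove that
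\[
\ex\big(Q_n,\{W_1,W_2,\ldots\}\big)=\Theta\bigg(\frac{e(Q_n)}{\log n}\bigg).
\]
The graph $W_1$ contains $C_{10}$, so it has positive Tur\'an density by a theorem of Grebennikov and Marciano. We show that, in contrast, each of the others appears in every subgraph of positive density that satisfies a codegree condition. We do not know whether this condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We regard the vertices of the hypercube $Q_n$ as subsets of $[n]=\{1,\ldots,n\}$, and write $v+i$ for $v\triangle\{i\}$. The edges are the pairs $\{v,v+i\}$, and $i$ is the \emph{direction} of such an edge. A \emph{layer} consists of all edges whose smaller endpoint has a given size. For a graph or family of graphs $\mathcal H$, the quantity $\ex(Q_n,\mathcal H)$ is the largest number of edges in an $\mathcal H$-free subgraph of $Q_n$. The \emph{Tur\'an density} $\pi(\mathcal H)$ is the limit of $\ex(Q_n,\mathcal H)/e(Q_n)$, where $e(Q_n)=n2^{n-1}$. We say that $\mathcal H$ has a \emph{power saving} if this ratio is $O(n^{-c})$ for some $c>0$.

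Erd\H{o}s \cite{Erdos84} asked which even cycles have Tur\'an density zero. By results of Chung \cite{Chung} and of F\"uredi and \"Ozkahya \cite{FO}, the cycles $C_4$ and $C_6$ have positive density, while $C_8$ and all even cycles of length at least $12$ have a power saving. Grebennikov and Marciano \cite{GM} settled the remaining case by proving that $\pi(C_{10})>0$.

The corresponding question for general graphs is a central open problem in the area (see \cite{AMW,AP,BLMW}). Classes of graphs of density zero were found by Conlon \cite{Conlon}, by Axenovich \cite{Axenovich} and, most generally, by Zhu \cite{Zhu}, whose class is built from spanning trees of series-parallel graphs. To our knowledge, every graph that has been shown to have density zero has a power saving. In the other direction, positive density has been established using colourings with boundedly many colours \cite{ARSV,Chung,Conder}, and using the linear-algebraic construction of Ellis, Ivan and Leader \cite{EIL} (see \cite{AP,GM}). It is natural to ask whether anything lies between these two behaviours, that is, whether a graph can have density zero without having a power saving. The cycle $C_{10}$, which has no power saving by a result of Axenovich, Martin and Winter \cite{AMW}, was a candidate until \cite{GM}.

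We study a sequence of graphs that begins with a supergraph of $C_{10}$. For $k\ge1$, define the \emph{wheel} $W_k$ as follows, with indices in $\Z_{2k}$. Start with an edge $uv$, and put $h_i=u$ for odd $i$ and $h_i=v$ for even $i$. For each $i$, add vertices $x_i$ and $y_i$ and edges $h_ix_i$ and $y_ix_{i+1}$. Finally, join $x_i$ to $y_i$ by two paths of length four whose internal vertices are new. Thus $W_k$ has $16k+2$ vertices and a ``rim'' of length $10k$. In particular $C_{10}\subset W_1$, so $\pi(W_1)>0$. Our main result determines the cost of avoiding all the wheels at once.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
\frac{e(Q_n)}{2\lceil\log_2 n\rceil}\le\ex\big(Q_n,\{W_1,W_2,\ldots\}\big)\le\frac{128\cdot e(Q_n)}{\ln n}.
\]
\end{theorem}

By the lower bound, no wheel has a power saving, so no wheel lies in Zhu's class. On the other hand, every vertex of $W_k$ is within distance four of $u$. Hence every subgraph of $Q_n$ of density greater than $128/\ln n$ has a ball of radius four that lies outside Zhu's class. This rules out the most direct way of proving a converse to Zhu's theorem, which would be to construct a subgraph of positive density all of whose balls of a given radius are in the class.

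The upper bound comes from the following more precise statement, which is the core of the paper.

\begin{theorem}\label{thm:core}
Let $n$ be sufficiently large, let $128/\ln n\le\eps\le1$, and let $G\subset Q_n$ have at least $\eps\cdot e(Q_n)$ edges.
\begin{enumerate}
\item[(a)] $G$ contains $W_k$ for some $k\le32/\eps$.
\item[(b)] If $k$ is divisible by every positive integer up to $32/\eps$, and $n$ is sufficiently large in terms of $k$ and $\eps$, then $G$ contains $W_k$.
\end{enumerate}
\end{theorem}

In particular $\pi(W_{j!})\le32/j$ for every $j$, so single wheels have arbitrarily small Tur\'an density.

We conjecture that $\pi(W_k)=0$ for every $k\ge2$. This would answer the question above, but we have not been able to prove it for any $k$. We can prove it under a codegree condition. Call a directed path of length four a \emph{staple} if its first and last edges have the same direction. Its sequence of directions is then $(b,a,c,b)$ for some distinct $a,b,c$. A directed path of length two is \emph{$\delta$-extendable} in $G\subset Q_n$ if it is the initial segment of at least $\delta n$ staples in $G$.

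\begin{theorem}\label{thm:codegree}
For all $k\ge2$ and $\eps,\delta>0$ there is $\eta>0$ such that the following holds for all sufficiently large $n$. Let $G'\subset G\subset Q_n$ with $e(G')\ge\eps\cdot e(Q_n)$. If all but at most $\eta n^22^n$ of the directed paths of length two in $G'$ are $\delta$-extendable in $G$, then $G$ contains $W_k$.
\end{theorem}

Conditions of this kind are typical of linear-algebraic constructions. For example, in the $C_6$-free induced subgraphs of the middle layers constructed in \cite{GM}, almost every path of length two begins about $n/8$ staples. What separates Theorem~\ref{thm:codegree} from the conjecture is the dependence of $\eta$ on $\delta$. The double counting in Claim~\ref{claim:harmonic} shows that every graph satisfies the hypothesis with $\eta=2\delta$, whereas our proof needs $\eta$ to be exponentially small in a power of $1/\delta$.

The main idea in the proof of Theorem~\ref{thm:core} is to associate a digraph with each edge of $G$, in such a way that directed cycles give wheels. A double counting argument shows that the reciprocals of the out-degrees in this digraph have bounded sum on average. In an acyclic digraph this sum grows at least logarithmically, which is the source of the threshold.

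For the lower bound in Theorem~\ref{thm:main} we use a colouring in the spirit of the prefix colourings in \cite{ARSV,AMW,Conder}, with the linear order on the coordinates replaced by a binary tree. The first step of the argument is a special case of a lemma on theta graphs from \cite{AMW}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:core}}]
The upper bound is Theorem~\ref{thm:core}(a) with $\eps=128/\ln n$.

For the lower bound, put $L=\lceil\log_2n\rceil$ and label the elements of $[n]$ with distinct binary strings of length $L$. For distinct $x,y\in[n]$, let $\lambda(x,y)\in\{0,\ldots,L-1\}$ be the length of the longest common prefix of their labels. Give the edge with smaller endpoint $S$ and direction $b$ the colour
\[
\Big(|S|\bmod 2,\ \sum_{x\in S}\lambda(x,b)\bmod L\Big).
\]
There are $2L$ colours, so it is enough to show that no wheel is monochromatic. Suppose that a copy of $W_k$ is. Since it is connected, the first entry of the colour confines it to one layer. Let $a$ be the direction of $uv$, and let $d_i$ be the direction of $h_ix_i$.

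The vertices $x_i$ and $y_i$ are joined by three internally disjoint paths of length four, one of which is
\[
P_i=x_i\,h_i\,h_{i+1}\,x_{i+1}\,y_i.
\]
In particular, they are sets of the same size. If they were at distance four in $Q_n$, then only two directions would be available for the first edge of such a path within the layer. So they are at distance two, and some direction occurs twice on $P_i$. Consecutive edges have different directions. The first and third edges both add an element or both remove one, so their directions differ too, and the same goes for the second and fourth. Hence $P_i$ is a staple, with directions $(d_i,a,d_{i+1},d_i)$.

The smaller endpoints of the first and last edges of $P_i$ have the same size and have symmetric difference $\{a,d_{i+1}\}$. As these two edges have the same colour, we obtain $\lambda(a,d_i)=\lambda(d_{i+1},d_i)$. Thus the labels of $a$ and $d_{i+1}$ first differ from that of $d_i$ in the same digit, and so they agree with each other up to and including this digit. Therefore
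\[
\lambda(a,d_{i+1})>\lambda(a,d_i)\qquad\text{for every }i\in\Z_{2k},
\]
which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}

We begin by reducing the problem of finding a wheel to that of finding a cyclic sequence of staples. Let $G\subset Q_n$. A \emph{$k$-circuit} in $G$ consists of an edge $uv$, of direction $a$, and distinct directions $d_1,\ldots,d_{2k}$ other than $a$, with the following property: for every $i\in\Z_{2k}$, the staple that starts at $h_i+d_i$ and has directions $(d_i,a,d_{i+1},d_i)$ lies in $G$. As before, $h_i=u$ for odd $i$ and $h_i=v$ for even $i$.

A staple of $G$ that starts at $x$ and has directions $(b,a,c,b)$ is \emph{$t$-rich} if, for at least $t$ values of $b'$, the staple that starts at $x$ and has directions $(b',a,c,b')$ lies in $G$. All of these staples end at $x+a+c$.

\begin{lemma}\label{lem:rich}
At most $tn^22^n$ staples of $G$ are not $t$-rich. If $G$ has a $k$-circuit all of whose staples are $(6k+1)$-rich, then $G$ contains $W_k$.
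\end{lemma}

\begin{proof}
For each choice of $(x,a,c)$, fewer than $t$ staples fail to be $t$-rich, which proves the first assertion.

For the second, put $x_i=h_i+d_i$ and $y_i=h_{i+1}+d_i+d_{i+1}$. These vertices are distinct from each other and from $u$ and $v$. The $i$th staple of the circuit runs from $x_i$ to $y_i$ and contains the edges $h_ix_i$ and $x_{i+1}y_i$. For each $i$ in turn, choose two further staples from $x_i$ to $y_i$, each time using as $b'$ a direction that has not yet appeared. This is possible because at most $6k$ directions are excluded at any stage. The internal vertices of a new staple differ from $u$ in the coordinate $b'$, and no vertex chosen earlier does. So we obtain a copy of $W_k$.
\end{proof}

For a digraph $D$, define
\[
\varphi(D)=\sum_{b\in V(D)}\frac1{d^+(b)+1},
\]
where $d^+(b)$ is the out-degree of $b$. A \emph{sink} is a vertex of out-degree zero. We will use the following result of Aharoni, Berger, Chudnovsky, Guo and Zerbib.

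\begin{theorem}[\cite{ABCGZ}]\label{thm:girth}
Every non-empty digraph $D$ without a sink has a directed cycle of length at most $2\varphi(D)$.
\end{theorem}

Now let $G$ be as in Theorem~\ref{thm:core}, and put
\[
\Lambda=8/\eps,\qquad M=\lceil e^{4\Lambda}\rceil,\qquad t=\lceil n^{1/4}\rceil.
\]
Since $4\Lambda\le\frac14\ln n$, both $M$ and $t$ are at most $2n^{1/4}$. Keep either the odd or the even layers of $G$, whichever contain more edges; at least $2n2^n/\Lambda$ edges remain. Then repeatedly delete vertices of degree less than $n/\Lambda$. We may thus assume that every component of $G$ lies in one layer, that $G$ has minimum degree at least $n/\Lambda$, and that
\begin{equation}\label{eq:edges}
e(G)\ge n2^n/\Lambda.
\end{equation}

Write $N(v)$ for the set of directions of the edges of $G$ at $v$. Let $e=uv$ be an edge of $G$, of direction $a$. The edges at its smaller endpoint all add an element, and those at its larger endpoint all remove one, so $N(u)\cap N(v)=\{a\}$. Define a bipartite digraph $D_e$ with parts $N(u)\setminus\{a\}$ and $N(v)\setminus\{a\}$ as follows. For $b$ in the first part and $c$ in the second, put
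\[
b\to c\ \text{ if }\ b\in N(v+c),\qquad\text{and}\qquad c\to b\ \text{ if }\ c\in N(u+b).
\]
The arcs of $D_e$ correspond to the staples of $G$ whose second edge is $e$, and a directed cycle of length $2k$ in $D_e$ is a $k$-circuit. Call an arc \emph{rich} if its staple is $t$-rich, and a directed cycle \emph{rich} if all of its arcs are. Note that $D_e$ has at least $2n/\Lambda-2\ge n/\Lambda\ge M$ vertices.

\begin{claim}\label{claim:harmonic}
$\displaystyle\sum_{e\in E(G)}\varphi(D_e)\le n2^n$.
\end{claim}

\begin{proof}
For a vertex $v$ and a direction $b\notin N(v)$, let
\[
A(v,b)=\big\{c\in N(v): b\in N(v+c)\big\}.
\]
Consider an edge $e$, of direction $a$, and a vertex $b$ of $D_e$. Let $v$ be the endpoint of $e$ with $b\notin N(v)$. Then $a\in A(v,b)$, and the out-neighbourhood of $b$ in $D_e$ is exactly $A(v,b)\setminus\{a\}$. The pair $(e,b)$ is determined by $(v,b,a)$, so
\[
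\sum_{e\in E(G)}\varphi(D_e)\le\sum_{v,b}\ \sum_{a\in A(v,b)}\frac1{|A(v,b)|}\le n2^n.\qedhere
\]
\end{proof}

Choose an edge $e$ of $G$ uniformly at random, and then order the vertices of $D_e$ uniformly at random. Let $D^j$ be the subdigraph induced by the first $j$ vertices.

\begin{claim}\label{claim:sample}
There is $j\le M$ such that, with probability at least $1/4$, the digraph $D^j$ contains a rich directed cycle of length at most $8\Lambda$.
\end{claim}

\begin{proof}
We use the random ordering argument of Caro and Wei. Let $Z_i$ be the indicator of the event that the $i$th vertex has no out-neighbour among the earlier ones. A vertex $b$ precedes all of its out-neighbours with probability $1/(d^+(b)+1)$. Hence, by Claim~\ref{claim:harmonic} and \eqref{eq:edges},
\begin{equation}\label{eq:Z}
\EE\Big[\sum_iZ_i\Big]=\EE\big[\varphi(D_e)\big]\le\Lambda.
\end{equation}
Given $e$ and the set of the first $j$ vertices, the order of these vertices is uniform. Consequently
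\[
\EE[Z_j]\ge\frac1j\cdot\PP\big(D^j\text{ has a sink}\big)\qquad\text{and}\qquad\EE\big[\varphi(D^j)\big]=\sum_{i\le j}\EE[Z_i]\le\Lambda.
\]
Since $\sum_{j\le M}1/j\ge\ln M\ge4\Lambda$, the first of these and \eqref{eq:Z} give some $j\le M$ for which $D^j$ has a sink with probability at most $1/4$. Fix this $j$. By the second, $\varphi(D^j)>4\Lambda$ with probability at most $1/4$.

By Lemma~\ref{lem:rich} and \eqref{eq:edges}, the expected number of arcs of $D_e$ that are not rich is at most $tn\Lambda$. Given $e$, each arc lies in $D^j$ with probability at most $(M\Lambda/n)^2$. So the probability that $D^j$ has an arc that is not rich is at most
\[
\frac{tM^2\Lambda^3}{n}\le\frac{8\Lambda^3}{n^{1/4}}\le\frac14,
\]
as $\Lambda\le\ln n$ and $n$ is large.

Thus, with probability at least $1/4$, the digraph $D^j$ has no sink, all of its arcs are rich, and $\varphi(D^j)\le4\Lambda$. The claim follows from Theorem~\ref{thm:girth}.
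\end{proof}

By Claim~\ref{claim:sample}, there is a $k$-circuit with $k\le4\Lambda=32/\eps$ all of whose staples are $t$-rich. Since $t\ge6k+1$, part (a) follows from Lemma~\ref{lem:rich}.

For part (b), regard $\eps$ and $k$, and hence $\Lambda$ and $M$, as constants. Fix an edge $e$ such that the event in Claim~\ref{claim:sample} has conditional probability at least $1/4$ given $e$. A cycle of length $2\ell$ in $D_e$ lies in $D^j$ with probability $O(n^{-2\ell})$. So, for some $\ell\le32/\eps$, the digraph $D_e$ has $\Omega(n^{2\ell})$ rich directed cycles of length $2\ell$. A random partition of $V(D_e)$ into $2\ell$ parts shows that there is a partition in which $\Omega(n^{2\ell})$ of these cycles visit the parts in cyclic order.

By a theorem of Erd\H{o}s \cite{Erdos64}, an $r$-partite $r$-uniform hypergraph with at most $n$ vertices and $\Omega(n^r)$ edges contains a complete $r$-partite $r$-uniform hypergraph with parts of any fixed size, once $n$ is large. Applying this to the vertex sets of our cycles, we find disjoint sets $U_1,\ldots,U_{2\ell}$ of size $k$ with a rich arc from every vertex of $U_i$ to every vertex of $U_{i+1}$, for each $i\in\Z_{2\ell}$. As $\ell$ divides $k$, going round these sets $k/\ell$ times gives a rich directed cycle of length $2k$. Lemma~\ref{lem:rich} now provides a copy of $W_k$. \qed

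\section{Proof of Theorem~\ref{thm:codegree}}

We will count $k$-circuits around a fixed vertex $u$, taking $a$ and the $d_i$ with odd $i$ from a set of directions that behave alike at $u$. To find this set we use the conditioning argument known as correlation rounding (see Raghavendra and Tan \cite{RT}).

We may assume that $\eps,\delta\le1$. Put
\[
\gamma=\frac{\delta^4}{64000k},\qquad T=\lceil\gamma^{-2}\rceil,\qquad\beta=\frac{\eps}{2^{T+2}},\qquad\eta=\frac{\eps\beta^2}{40k}.
\]
At least $\eps2^n/2$ vertices have degree at least $\eps n/2$ in $G'$. At most $\eps2^n/4$ vertices are the middle vertex of more than $\beta^2n^2/(10k)$ directed paths of length two in $G'$ that are not $\delta$-extendable in $G$. Call a vertex \emph{good} if it is of the first kind and not of the second. There are at least $\eps2^n/4$ good vertices.

Fix a good vertex $u$. Let $B$ be the set of directions of the edges of $G'$ at $u$. For $b\in B$, let $Y_b$ be the set of directions of the edges of $G$ at $u+b$.

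\begin{claim}\label{claim:class}
There is a set $P\subset B$ with $|P|\ge\beta n$ such that, if $b\in P$ is uniformly random, then
\[
\Var\big(|X\cap Y_b|\big)\le\gamma n^2\qquad\text{for every }X\subset[n].
\]
\end{claim}

\begin{proof}
For $c\in[n]$, let $\xi_c\colon B\to\{0,1\}$ indicate whether $c\in Y_b$. For a non-empty set $P\subset B$, write $\Var_P$ and $\Cov_P$ for variance and covariance under the uniform distribution on $P$.

Let $c,c_1,c_2,\ldots\in[n]$ be independent and uniform. Partition $B$ according to the values of $\xi_{c_1},\ldots,\xi_{c_s}$, and let $P_s$ be the class containing a uniformly random element of $B$. Put $V_s=\EE[\Var_{P_s}(\xi_c)]$, so that $0\le V_s\le1/4$. If $\xi$ and $\xi'$ take values in $\{0,1\}$, then conditioning on $\xi'$ reduces the expected variance of $\xi$ by $\Var(\EE[\xi\mid\xi'])\ge4\Cov(\xi,\xi')^2$. Hence
\[
V_s-V_{s+1}\ge4\,\EE\big[\Cov_{P_s}(\xi_c,\xi_{c_{s+1}})^2\big],
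\]
and for some $s<T$ the expectation on the right is at most $1/(16T)$. Define
\[
\gamma_P=\frac1{n^2}\sum_{c,c'\in[n]}\big|\Cov_P(\xi_c,\xi_{c'})\big|.
\]
By the Cauchy--Schwarz inequality, we can fix $c_1,\ldots,c_s$ so that $\EE[\gamma_{P_s}]\le1/(4\sqrt T)\le\gamma/4$.

The classes $P$ with $\gamma_P>\gamma$ then cover at most a quarter of $B$. There are at most $2^T$ classes, so those with fewer than $|B|/2^{T+1}$ elements cover at most half of $B$. Any remaining class $P$ has $|P|\ge\beta n$, and for $b$ uniform in $P$ we have
\[
\Var\big(|X\cap Y_b|\big)=\sum_{c,c'\in X}\Cov_P(\xi_c,\xi_{c'})\le\gamma n^2.\qedhere
\]
\end{proof}

For $a,b\in B$, let $X(a,b)$ be the set of directions $c$ such that $G$ contains the staple that starts at $u+b$ and has directions $(b,a,c,b)$. This set is empty if $a=b$, and it is always contained in $Y_a$.

\begin{claim}\label{claim:count}
At least half of the tuples $(a,b_1,\ldots,b_k)\in P^{k+1}$ satisfy
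\[
\big|X(a,b_i)\cap Y_{b_{i+1}}\big|\ge\delta^2n/80\qquad\text{for every }i\in\Z_k.
\]
\end{claim}

\begin{proof}
Choose the tuple uniformly at random. Let $p(c)$ be the proportion of $b\in P$ with $c\in Y_b$, and let $R=\{c\in[n]:p(c)<\delta/20\}$. Then
\[
\EE\big[|Y_a\cap R|\big]=\sum_{c\in R}p(c)\le\delta n/20,
\]
so $|Y_a\cap R|>\delta n/2$ with probability at most $1/10$. Since $u$ is good and $|P|\ge\beta n$, for each $i$ the probability that $|X(a,b_i)|<\delta n$ is at most $1/(10k)+1/|P|$.

Now fix $i$, and condition on values of $a$ and $b_i$ with $|Y_a\cap R|\le\delta n/2$ and $|X(a,b_i)|\ge\delta n$. As $X(a,b_i)\subset Y_a$, at least $\delta n/2$ elements of $X(a,b_i)$ lie outside $R$. Since $k\ge2$, the direction $b_{i+1}$ is still uniform in $P$. So the conditional mean of $|X(a,b_i)\cap Y_{b_{i+1}}|$ is
\[
\sum_{c\in X(a,b_i)}p(c)\ge\delta^2n/40.
\]
By Claim~\ref{claim:class} and Chebyshev's inequality, the size of this intersection is less than $\delta^2n/80$ with conditional probability at most $6400\gamma/\delta^4=1/(10k)$.

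Altogether, the probability that the tuple fails is at most $3/10+k/|P|\le1/2$.
\end{proof}

For each good vertex $u$ and each tuple given by Claim~\ref{claim:count}, choose $c_i\in X(a,b_i)\cap Y_{b_{i+1}}$ for every $i\in\Z_k$ in all possible ways. This produces at least
\[
\frac{\eps2^n}4\cdot\frac{(\beta n)^{k+1}}2\cdot\Big(\frac{\delta^2n}{80}\Big)^k=\Omega\big(n^{2k+1}2^n\big)
\]
sequences $(u,a,b_1,c_1,\ldots,b_k,c_k)$. Only $O(n^{2k}2^n)$ of them repeat a direction. Each of the others is a $k$-circuit on the edge $\{u,u+a\}$. Indeed, the staple with directions $(b_i,a,c_i,b_i)$ lies in $G$ because $c_i\in X(a,b_i)$, and the staple with directions $(c_i,a,b_{i+1},c_i)$ lies in $G$ because $c_i\in Y_a\cap Y_{b_{i+1}}$.

A given staple occurs in at most $2kn^{2k-2}$ of these circuits. By Lemma~\ref{lem:rich}, only $O(n^{2k}2^n)$ of the circuits contain a staple that is not $(6k+1)$-rich. So, for large $n$, some circuit contains no such staple, and Lemma~\ref{lem:rich} gives a copy of $W_k$ in $G$. \qed

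\begin{thebibliography}{99}

\bibitem{ABCGZ} R. Aharoni, E. Berger, M. Chudnovsky, H. Guo and S. Zerbib, Nonuniform degrees and rainbow versions of the Caccetta--H\"aggkvist conjecture, \emph{SIAM J. Discrete Math.} \textbf{37} (2023).

\bibitem{ARSV} N. Alon, R. Radoi\v{c}i\'c, B. Sudakov and J. Vondr\'ak, A Ramsey-type result for the hypercube, \emph{J. Graph Theory} \textbf{53} (2006).

\bibitem{Axenovich} M. Axenovich, A class of graphs of zero Tur\'an density in a hypercube, arXiv:2308.11366.

\bibitem{AMW} M. Axenovich, R. R. Martin and C. Winter, On graphs embeddable in a layer of a hypercube and their extremal numbers, \emph{Ann. Comb.} \textbf{28} (2024), 1257--1283.

\bibitem{AP} M. Axenovich and M. Peji\'c, On high-girth layered graphs of large Tur\'an density in a hypercube, arXiv:2608.30544.

\bibitem{BLMW} N. Behague, I. Leader, N. Morrison and K. Williams, Layered subgraphs of the hypercube, arXiv:2404.18014.

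\bibitem{Chung} F. R. K. Chung, Subgraphs of a hypercube containing no small even cycles, \emph{J. Graph Theory} \textbf{16} (1992).

\bibitem{Conder} M. Conder, Hexagon-free subgraphs of hypercubes, \emph{J. Graph Theory} \textbf{17} (1993).

\bibitem{Conlon} D. Conlon, An extremal theorem in the hypercube, \emph{Electron. J. Combin.} \textbf{17} (2010), R111.

\bibitem{EIL} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for daisies and hypercubes, \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024).

\bibitem{Erdos64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964).

\bibitem{Erdos84} P. Erd\H{o}s, On some problems in graph theory, combinatorial analysis and combinatorial number theory, in \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, Academic Press, 1984.

\bibitem{FO} Z. F\"uredi and L. \"Ozkahya, On even-cycle-free subgraphs of the hypercube, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011).

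\bibitem{GM} A. Grebennikov and J. P. Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, arXiv preprint, 2024.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proceedings of the 23rd ACM--SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem{Zhu} D. G. Zhu, Series-parallel graphs and hypercube degeneracy, arXiv:2503.16404.

\end{thebibliography}

\end{document}
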